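\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Muckenhoupt's theorem for discs]{Muckenhoupt's theorem for discs and non-doubling measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-atomic Radon measure in the plane, the $A_p$ condition over discs is shown to imply the strong type weighted inequality for the centered maximal operator. The bound is Buckley's up to a logarithm, although these weights satisfy no uniform reverse H\"older inequality. We also show that the theorem is false for a purely atomic planar measure.
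\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This note deals with Muckenhoupt's theorem for Euclidean balls when the underlying measure is not doubling. We begin with the problem and its background. Let $\mu$ be a Radon measure on $\R^n$ and consider the centered maximal operator
\[
M_\mu f(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu,\qquad x\in\supp\mu .
\]
A weight is a Borel function $0<w<\infty$. We write $w(F)=\int_Fw\,d\mu$ and $L^p(w)=L^p(w\,d\mu)$. For $1<p<\infty$ put $\sigma=w^{1-p'}$. We say that $w\in A_p(\mu)$ if
\[
[w]_{A_p(\mu)}:=\sup_B\frac{w(B)\,\sigma(B)^{p-1}}{\mu(B)^p}<\infty ,
\]
where $B$ runs over all open balls with $\mu(B)>0$. For Lebesgue measure, Muckenhoupt \cite{Mu} proved that this condition makes $M_\mu$ bounded on $L^p(w)$, and Buckley \cite{Bu} obtained the estimate
\begin{equation}\label{eq:buckley}
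\|M_\mu\|_{L^p(w)}\le C_{n,p}\,[w]_{A_p(\mu)}^{1/(p-1)},
\end{equation}
whose exponent is optimal.

For an arbitrary $\mu$, H\"older's inequality and the Besicovitch covering theorem show that $w\in A_p(\mu)$ implies the \emph{weak} type $(p,p)$. The problem is whether it implies the \emph{strong} type. There are two classical ways to take this step.

The first goes through the reverse H\"older inequality and the implication $A_p\Rightarrow A_{p-\varepsilon}$ \cite{Mu,CoF}. Orobitg and P\'erez \cite{OP} carried it out without doubling when the operator and the weights are both defined by \emph{cubes}, using a Calder\'on--Zygmund decomposition of Mateu, Mattila, Nicolau and Orobitg \cite{MMNO}. They assume that $\mu$ vanishes on hyperplanes orthogonal to the axes. For a non-atomic measure this can be arranged by a rotation \cite{MMNO}. Quantitative reverse H\"older inequalities in this setting are discussed in \cite{LPR}. Without doubling, however, averages over balls cannot be compared with averages over cubes.

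The second way avoids the reverse H\"older inequality; see Christ and Fefferman \cite{ChF}, Jawerth \cite{Ja} and Lerner \cite{Le}. It requires either doubling or bounds for the \emph{uncentered} maximal operators of $w\,d\mu$ and $\sigma\,d\mu$. On the line such bounds always hold, and the problem has a positive answer. In higher dimensions the uncentered operator of a measure may be unbounded for every finite $p$ \cite{In}. We know of no earlier answer for discs in the plane, even for absolutely continuous measures.

\subsection{Main results}
In the plane the answer depends on the presence of atoms. Our main theorem gives the analogue for discs of the result of Orobitg and P\'erez.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $\mu$ be a non-atomic Radon measure on $\R^2$ and let $w\in A_p(\mu)$. Then
\[
\|M_\mu f\|_{L^p(w)}\le C_p\,[w]_{A_p(\mu)}^{1/(p-1)}\log\big(e[w]_{A_p(\mu)}\big)\,\|f\|_{L^p(w)},
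\]
where $C_p$ depends only on $p$.
\end{theorem}

The power $1/(p-1)$ cannot be lowered, since it is already optimal in \eqref{eq:buckley}. The hypothesis on $\mu$ cannot be dropped, in contrast with the case of the line.

\begin{theorem}\label{thm:atoms}
For each $1<p<\infty$ there are a purely atomic Radon measure $\mu$ on $\R^2$ and a weight $w\in A_p(\mu)$ such that $M_\mu$ is unbounded on $L^p(w)$.
\end{theorem}

Finally, the self-improvement used for cubes is not available under the hypotheses of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:noRH}
For each $1<p<\infty$ there are absolutely continuous measures $\mu_j$ on $\R^2$ and weights $w_j$ such that $\sup_j[w_j]_{A_p(\mu_j)}<\infty$, while $[w_j]_{A_r(\mu_j)}\to\infty$ for every $1<r<p$. In particular, the dual weights satisfy no uniform reverse H\"older inequality.
\end{proposition}

To prove Theorem \ref{thm:main} we linearize and pass to the adjoint operator, whose values are positive combinations of indicators of discs. A median argument shows that the level sets of such a function contain large discs. We then stop along pencils of discs through a common point. An inversion turns these discs into half-planes, and the covering problem becomes one about intervals.

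\begin{remark}
This last step is where the dimension enters, and we prove nothing about non-atomic measures for $n\ge3$. We also do not know whether the logarithm in Theorem \ref{thm:main} is needed.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} collects the geometric lemmas. The two theorems are proved in Section \ref{sec:proofs}. The example behind Proposition \ref{prop:noRH} is given in the Appendix, Section \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

Discs are open unless otherwise stated, and $\frac12D$ is the disc concentric with $D$ of half the radius. We write $q=p'$ and $K=[w]_{A_p(\mu)}\ge1$. The letter $C$ denotes constants that depend at most on $p$.

\subsection{Weights and almost centered discs}
Let $D$ be a disc with $\mu(D)>0$ and let $F\subset D$. The $A_p$ condition and H\"older's inequality give
\begin{equation}\label{eq:Ap}
\sigma(D)\le K^{q-1}\frac{\mu(D)^q}{w(D)^{q-1}},\qquad
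\Big(\frac{\mu(F)}{\mu(D)}\Big)^p\le K\,\frac{w(F)}{w(D)} .
\end{equation}
For $x\in\supp\mu$ define
\[
\mathcal Nh(x)=\sup_{D:\ x\in\frac12D}\frac1{w(D)}\int_D|h|\,w\,d\mu .
\]
The next lemma follows from Morse's form of the Besicovitch theorem \cite{Mo}. We recall the short argument.

\begin{lemma}\label{lem:morse}
$\|\mathcal Nh\|_{L^q(w)}\le C\|h\|_{L^q(w)}$.
\end{lemma}

\begin{proof}
It is enough to prove the weak type $(1,1)$. For this, let a compact set $F$ be covered by finitely many discs $\frac12D$. We cover it by some of the discs $D$ with bounded overlap. Choose successively a disc $D_j$ of largest radius $r_j$ such that $\frac12D_j$ contains a point $x_j\in F\setminus\bigcup_{i<j}D_i$. For $i<j$ we have $r_j\le r_i$ and $x_j\notin D_i\supset B(x_i,r_i/2)$.

Suppose that $z\in D_i\cap D_j$, $i<j$, and that $x_i,x_j$ lie in a sector with vertex $z$ and opening $\pi/12$. Since $|x_i-z|<3r_i/2$, the convex set $D_i$ contains every point of the sector within distance $|x_i-z|$ of $z$. Hence $|x_i-z|<|x_j-z|$, and so $r_i/2\le|x_i-x_j|<3r_j$. Thus, among the discs containing $z$, those whose points lie in one sector have radii comparable to a single number $r$. Their points are $cr$-separated and lie within $Cr$ of $z$, so there are boundedly many of them.
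\end{proof}

\subsection{Level sets of sums of discs}
Put $e_2=(0,1)$ and $\alpha=1/100$. Let $\Gamma$ be the open cone of nonzero vectors whose angle with $e_2$ is less than $\alpha$. Given a Borel function $r(x)>0$, we write
\[
B_x=B(x,r(x)),\qquad S_x=\{y\in B_x:\ x-y\in\Gamma\}.
\]
For a unit vector $n$ let
\[
D(y,n,\rho)=B(y+\rho n,\rho)=\{y':\ |y'-y|^2<2\rho\,(y'-y)\cdot n\}.
\]
These discs increase with $\rho$. The following lemma plays the role that the maximum principle has in Sawyer's work on fractional integrals \cite{Sa}.

\begin{lemma}\label{lem:median}
Let $\lambda$ be a finite Borel measure, $y\in\R^2$, $\rho>0$, and $X=\{x:\ y\in S_x,\ r(x)\ge4\rho\}$. There is a unit vector $n\in\overline\Gamma$ such that
\[
\lambda\{x:\ y'\in B_x\}\ge\tfrac12\lambda(X)\qquad\text{for all }y'\in D(y,n,\rho).
\]
\end{lemma}

\begin{proof}
For $x\in X$ let $n_x=(x-y)/|x-y|$. Then $D(y,n_x,2\rho)\subset B_x$, because
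\[
\big||x-y|-2\rho\big|+2\rho\le\max(|x-y|,4\rho)\le r(x).
\]
Let $n$ be a median of the directions $n_x$ with respect to $\lambda|_X$. This means that $n_x=n\cos\theta_x+n^\perp\sin\theta_x$ with $|\theta_x|\le2\alpha$, where both $\{\theta_x\ge0\}$ and $\{\theta_x\le0\}$ have measure at least $\lambda(X)/2$. Let $y'=y+an+bn^\perp\in D(y,n,\rho)$. Whenever $b\,\theta_x\ge0$ we have
\[
(y'-y)\cdot n_x\ge\frac a2>\frac{|y'-y|^2}{4\rho},
\]
and therefore $y'\in D(y,n_x,2\rho)\subset B_x$.
\end{proof}

\subsection{A stopping time for discs through a point}
The next lemma replaces the Calder\'on--Zygmund decomposition. As in \cite{MMNO}, we stop by means of the intermediate value theorem. The stopping discs may overlap heavily, and we only control their overlap outside the set $U$.

\begin{lemma}\label{lem:stop}
Let $z$ be a point such that every circle through $z$ is $\mu$-null, and let $\Omega$ be a convex set lying strictly below the horizontal line through $z$. Let $\mathcal D$ be the family of discs $D$ with center in $\Omega$ and $z\in\partial D$. Let $\omega\ll\mu$ be a Radon measure, let $D_0,\dots,D_N\in\mathcal D$ have positive $\omega$-measure, and put $U=D_1\cup\dots\cup D_N$. Suppose that $0<\varepsilon<1$, $\Theta\ge0$ and that, for all $D\in\mathcal D$,
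\begin{equation}\label{eq:good}
\omega(D\setminus U)\le\varepsilon\,\omega(D)\quad\Longrightarrow\quad\sigma(D)\le\Theta\,\omega(D).
\end{equation}
Then $\sigma(D_0\cap U)\le4\Theta\varepsilon^{-1}\omega(D_0)$.
\end{lemma}

\begin{proof}
We may assume that $\omega(D_0\setminus U)>\varepsilon\,\omega(D_0)$, since otherwise \eqref{eq:good} applies to $D_0$. Use the coordinates $(\xi,\eta)=(z-y)/|z-y|^2$ for $y\neq z$. The disc of $\mathcal D$ with center $c$ becomes $\{(\xi,\eta)\cdot(z-c)>1/2\}$, which is a half-plane $\{\eta>\ell(\xi)\}$ with $\ell$ affine. Let $\ell_i$ correspond to $D_i$. Then $U=\{\eta>\psi(\xi)\}$, where $\psi=\min_{i\ge1}\ell_i$ is concave.

Fix $i\ge1$ and move the center along the segment from that of $D_0$ to that of $D_i$. The function $\ell$ runs through the convex combinations of $\ell_0$ and $\ell_i$. The quantity $\omega(D\setminus U)-\varepsilon\,\omega(D)$ varies continuously, because the boundaries are null. It is positive at $D_0$ and negative at $D_i$. So it vanishes at a disc $\Delta_i=\{\eta>k_i(\xi)\}$, where $k_i=(1-t_i)\ell_0+t_i\ell_i$ and $0<t_i<1$. By \eqref{eq:good} and the inclusion $\Delta_i\subset D_0\cup D_i$,
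\begin{equation}\label{eq:stopped}
\sigma(\Delta_i)\le\Theta\varepsilon^{-1}\omega(\Delta_i\setminus U),\qquad\Delta_i\setminus U\subset D_0 .
\end{equation}

Define two measures on the line by
\[
\bar\sigma(I)=\sigma(D_0\cap U\cap\{\xi\in I\}),\qquad\bar\omega(I)=\omega(D_0\cap\{\xi\in I\}),
\]
and put $I_i=\{k_i<\psi\}$ and $J_i=\{\ell_i\le\ell_0\}$. By concavity, $I_i$ is an interval. The part of $U$ over $I_i$ and the part of $D_0$ over $J_i$ are contained in $\Delta_i$, while $\Delta_i\setminus U$ lies over $I_i$. Hence \eqref{eq:stopped} yields
\[
\bar\sigma(I_i)\le\Theta\varepsilon^{-1}\bar\omega(I_i),\qquad\bar\sigma(J_i)\le\Theta\varepsilon^{-1}\omega(D_0).
\]
These sets cover the line. Indeed, if $\xi$ lies in no $J_i$ and $\psi(\xi)=\ell_j(\xi)$, then $\ell_0(\xi)<\ell_j(\xi)$ and so $\xi\in I_j$. Each $J_i$ is a half-line, empty or the whole line, so at most two of them cover $\bigcup J_i$. A minimal subfamily of the intervals $I_i$ with the same union has overlap at most two. Adding the estimates proves the lemma.
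\end{proof}

\subsection{Two facts about discs}
These will be used only in the examples. For a disc $D=B(c_D,r)$ let $P(y)=|y-c_D|^2-r^2$, so that $D=\{P<0\}$. If $c=\tau a+(1-\tau)b$ with $0\le\tau\le1$, then
\begin{equation}\label{eq:power}
\tau P(a)+(1-\tau)P(b)=P(c)+|c-a|\,|c-b| .
\end{equation}

\begin{lemma}\label{lem:triangle}
Let $F$ be a compact subset of the interior of a triangle. There is $R$ such that every disc of radius greater than $R$ which meets $F$ contains a vertex of the triangle.
\end{lemma}

\begin{proof}
Let $d$ be the diameter of the triangle and $\rho$ the distance from $F$ to its boundary. Let $a\in F\cap B(c,r)$ with $r>R:=d+d^2/\rho$. If $|a-c|<r-d$, the disc contains all the vertices. Otherwise choose a vertex $b$ with $(b-a)\cdot(c-a)\ge\rho|c-a|$. Then $|b-c|^2\le|a-c|^2-2\rho|a-c|+d^2<r^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

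\subsection{Non-atomic measures}
Let $\mu$ be non-atomic and $w\in A_p(\mu)$. Given a finite Borel measure $\lambda$ and radii $r(x)$, put
\begin{align*}
\Phi(y)&=\lambda\{x':\ y\in B_{x'}\},\\
\phi_x(y)&=\lambda\{x':\ y\in S_{x'},\ r(x')\ge8r(x)\}.
\end{align*}
The main step is a pointwise estimate.

\begin{proposition}\label{prop:key}
For every $x\in\supp\mu$,
\[
\frac1{\mu(B_x)}\int_{S_x}\phi_x^{q-1}\sigma\,d\mu\le CK^{q-1}\log(eK)\,\mathcal N(\Phi/w)(x)^{q-1}.
\]
\end{proposition}

\begin{proof}
Write $m=\mathcal N(\Phi/w)(x)$, which we may assume to be finite, and let $E_s=\{y\in S_x:\phi_x(y)>s\}$. This set is open by Fatou's lemma. We claim that, for all $s>0$,
\begin{equation}\label{eq:dist}
\sigma(E_s)\le C\min\Big\{\Big(\frac{Km}s\Big)^{q-1}\mu(B_x),\ \Big(\frac{Km}s\Big)^qw(B_x)\Big\}.
\end{equation}

Fix $s$ and let $V=\{\Phi>s/2\}$. If $x\in\frac12D$ and $\mu(D\setminus V)\le\mu(D)/2$, then
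\[
\frac s4\,\mu(D)\le\int_D\Phi\,d\mu\le m\,w(D).
\]
Together with \eqref{eq:Ap}, this shows that
\begin{equation}\label{eq:goodV}
x\in\tfrac12D,\quad\omega(D\setminus V)\le\varepsilon\,\omega(D)\quad\Longrightarrow\quad\sigma(D)\le\Theta\,\omega(D)
\end{equation}
for each of the following two choices of $(\omega,\varepsilon,\Theta)$:
\[
\Big(\mu,\ \frac12,\ K^{q-1}\Big(\frac{4m}s\Big)^{q-1}\Big),\qquad
\Big(w\,d\mu,\ \frac1{2^pK},\ K^{q-1}\Big(\frac{4m}s\Big)^q\Big).
\]
To obtain \eqref{eq:dist} it is therefore enough to deduce from \eqref{eq:goodV} that
\begin{equation}\label{eq:compact}
\sigma(F)\le5\Theta\varepsilon^{-1}\omega(B_x)
\end{equation}
for every nonempty compact set $F\subset E_s$.

Take $x$ as the origin and let $y_0$ be a point of $F$ of largest modulus. Two distinct circles share at most two points, and $\mu$ has no atoms. So only countably many circles have positive measure, and they meet the vertical axis in a countable set. Choose $z=de_2$ on none of them, with
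\[
|y_0|<d<\min\{r(x),(1+\alpha)|y_0|\},
\]
and rescale so that $d=1$. By Lemma \ref{lem:median}, for each $y\in E_s$ there is a unit vector $n(y)\in\overline\Gamma$ such that $D(y,n(y),2)\subset V$.

We have $|y_0+e_2|\le2\alpha$, and hence $|y_0+n(y_0)|\le3\alpha$. It follows that
\[
B(0,1-3\alpha)\subset D(y_0,n(y_0),1)\subset V .
\]
By \eqref{eq:goodV}, $\sigma(B(0,1-3\alpha))\le\Theta\,\omega(B_x)$.

It remains to estimate the compact set $F'=F\setminus B(0,1-3\alpha)$. Each $y\in F'$ satisfies $|y+e_2|\le4\alpha$. Choose $0<\delta<\alpha$ such that $y'=y-\delta e_2\in E_s$, and put
\[
D_y=D(y',n(y'),\rho),\qquad\rho=\frac{|z-y'|^2}{2\,(z-y')\cdot n(y')} .
\]
Then $z\in\partial D_y$. From $|z-y'-2e_2|\le5\alpha$ and $|n(y')-e_2|\le\alpha$ we get $|\rho-1|\le3\alpha$. Consequently $y\in D_y\subset V$, and the center of $D_y$ lies in $\Omega=B(0,1/4)$. Finitely many discs $D_y$ cover $F'$. Let $U\subset V$ be their union, and let $D_0=B(0,1)\subset B_x$.

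Every disc $D$ with center in $\Omega$ and $z\in\partial D$ satisfies $x\in\frac12D$, and in particular $\omega(D)>0$. Thus \eqref{eq:goodV} implies \eqref{eq:good}, and Lemma \ref{lem:stop} gives $\sigma(F')\le4\Theta\varepsilon^{-1}\omega(B_x)$. This proves \eqref{eq:compact} and \eqref{eq:dist}.

If $m=0$ we are done. Otherwise put $s_0=m\,w(B_x)/\mu(B_x)$ and split the integral
\[
\int_{S_x}\phi_x^{q-1}\sigma\,d\mu=(q-1)\int_0^\infty s^{q-2}\sigma(E_s)\,ds
\]
at $s_0$ and $Ks_0$. On the three ranges use, respectively, $\sigma(E_s)\le\sigma(B_x)$ and the two bounds in \eqref{eq:dist}. The result is at most
\[
s_0^{q-1}\sigma(B_x)+C(Km)^{q-1}\mu(B_x)\log K+C\,\frac{(Km)^qw(B_x)}{Ks_0}.
\]
By \eqref{eq:Ap} and the choice of $s_0$, the first and last terms are at most $C(Km)^{q-1}\mu(B_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\ge0$ and $A=K^{q-1}\log(eK)$. The averages are left continuous in the radius, so by monotone convergence we may restrict the radii to a finite set. After splitting this set into four parts and dilating, we may assume that it lies in $\bigcup_{k\in\mathbb Z}[16^k,2\cdot16^k)$. Choose a Borel function $r(x)$ at which the maximum is attained, and let $Tf(x)$ be the $\mu$-average of $f$ over $B_x$. We estimate the linear operator $T$.

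Let $g\ge0$ be bounded and compactly supported, with $\|g\|_{L^q(w)}=1$, and put
\[
d\lambda(x)=\frac{g(x)w(x)}{\mu(B_x)}\,d\mu(x).
\]
The function $\mu(B_x)$ is bounded below on compact subsets of $\supp\mu$. Hence $\lambda$ is finite and $\Phi\in L^q(\sigma)$. Since $\int(Tf)gw\,d\mu=\int f\Phi\,d\mu$, we have to show that $\|\Phi\|_{L^q(\sigma)}\le CA$.

Let $X_k=\{x:16^k\le r(x)<2\cdot16^k\}$, $\Psi_k(y)=\lambda\{x\in X_k:y\in S_x\}$ and $\Psi=\sum_k\Psi_k$. We expand $\Psi^q$ in the way that is customary for dyadic sums; see for instance \cite{COV}. Telescoping the inequality $(a+b)^q-b^q\le C(a^q+ab^{q-1})$ gives
\begin{equation}\label{eq:expand}
\Psi^q\le C\sum_k\Psi_k^q+C\sum_k\Psi_k\Big(\sum_{l>k}\Psi_l\Big)^{q-1}.
\end{equation}

For the first sum, tile the plane by squares $Q$ of side $16^k/2$. If $x\in X_k\cap Q$, then $Q\subset B_x\subset9Q$, and the $A_p$ condition gives
\[
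w(Q)\,|Th(x)|^p\le K\int_{9Q}|h|^pw\,d\mu .
\]
So $\chi_{X_k}T$ has norm at most $(81K)^{1/p}$ on $L^p(w)$. By duality,
\[
\sum_k\int\Psi_k^q\,\sigma\,d\mu\le(81K)^{q-1}\sum_k\int_{X_k}g^qw\,d\mu\le CA .
\]

For $x\in X_k$ we have $\sum_{l>k}\Psi_l=\phi_x$. By Proposition \ref{prop:key}, H\"older's inequality and Lemma \ref{lem:morse}, the integral of the second sum in \eqref{eq:expand} against $\sigma\,d\mu$ is
\[
\int\!\!\int_{S_x}\phi_x^{q-1}\sigma\,d\mu\,d\lambda(x)\le CA\int\mathcal N(\Phi/w)^{q-1}gw\,d\mu\le CA\,\|\Phi\|_{L^q(\sigma)}^{q-1}.
\]
Here we used that $\|\Phi/w\|_{L^q(w)}=\|\Phi\|_{L^q(\sigma)}$.

The same estimates hold for every rotation of $\Gamma$. A fixed number of rotations cover $\R^2\setminus\{0\}$, and $\lambda$ has no atoms, so the corresponding functions $\Psi$ add up to at least $\Phi$. Therefore
\[
\|\Phi\|_{L^q(\sigma)}^q\le CA+CA\,\|\Phi\|_{L^q(\sigma)}^{q-1}.
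\]
As the norm is finite and $A\ge1$, we conclude that $\|\Phi\|_{L^q(\sigma)}\le CA$.
\end{proof}

\subsection{Atomic measures}
From now on $(\xi,\eta)$ are the Cartesian coordinates. A \emph{ranked set} is a finite set $Z\subset\R^2$ in which each point $a$ has a mass $v(a)>0$ and an integer rank $\rk(a)$. We require that the points of any one rank either have equal masses or are two in number. For $A\subset\R^2$ let $v(A)$ be the mass of $A\cap Z$, and let $\Top(A)$ be the set of points of highest rank in $A\cap Z$. A disc $D$ is \emph{balanced} if it misses $Z$ or
\begin{equation}\label{eq:balanced}
v(D)<10\,v(\Top(D)).
\end{equation}
In the end $v$ will be the measure $\sigma\,d\mu$, and \eqref{eq:balanced} will give the $A_p$ condition.

\begin{definition}
A \emph{cluster of order $k$} consists of a ranked set $Z$, subsets $E\subset Z\cap\{\eta=0\}$ and $G\subset Z$, a finite family $\mathcal B$ of discs with distinct centers, and finitely many points of $\{\eta<0\}\setminus Z$, called \emph{walls}. A disc is \emph{free} if it contains no wall. The points of $G$ have fixed abscissas and lie at height $-\delta$, where $\delta>0$ is a parameter. Nothing else depends on $\delta$. We require the following, for all small $\delta$ in i) and ii).
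\begin{itemize}
\item[i)] $v(E)=1$ and $v(G)\le1$.
\item[ii)] Each $B\in\mathcal B$ is free and $\Top(B)=\{x_B,g_B\}$, where $x_B$ is the center of $B$ and $v(x_B)\le v(g_B)\le v(E\cap B)$. Moreover, $\sum_{B\in\mathcal B}v(g_B)=k$.
\item[iii)] For every $R$, if $\delta$ is small enough in terms of $R$, then every free disc of radius at most $R$ is balanced.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cluster}
For every integer $k\ge0$ and every $\varepsilon>0$ there is a cluster of order $k$ with $v(\{\eta\ge0\}\setminus E)\le\varepsilon$.
\end{lemma}

\begin{proof}
For $k=0$ take $Z=E=\{0\}$, with mass one, and nothing else. For $k\ge1$ fix an integer $N\ge\max(2,3/\varepsilon)$. Take a cluster of order $k-1$, with sets $Z',E',G'$, for which the stated mass is at most $1/N$. We call it the model.

\emph{Preparation of the model.} Add three walls $(\pm L,-\beta)$ and $(0,-L)$, with $\beta$ small and $L$ large. They lie outside the discs of the model, and their triangle contains $(Z'\setminus G')\cap\{\eta<0\}$ in its interior. By Lemma \ref{lem:triangle} and a dilation, we may assume that the model, with its walls and discs, lies in $B(0,1/2)$, and that
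\begin{equation}\label{eq:large}
D\cap Z'\subset\{\eta\ge0\}\cup G'\quad\text{for every free disc $D$ of radius}>\tfrac12 .
\end{equation}
Such a disc carries mass at most $3$ in the model. Fix $\theta>0$ so that all walls of the model lie in $\{\eta<-2\theta\}$.

\emph{Placing $N$ copies.} Let $h=(0,1)$ and $o=(0,-1)$, and put $s_0=1/\theta$, $R_0'=0$. For $i=1,\dots,N$ make the following choices in turn.
\begin{itemize}
\item[a)] Take $t_i>s_{i-1}+2R'_{i-1}+3$ and translate the model by $(t_i,0)$. This gives sets $Z_i,E_i,G_i$ inside the closed disc $O_i$ with center $(t_i,0)$ and radius $1/2$. Put $g_i=(5t_i,-1/2)$ and $F_i=O_i\cup\{g_i\}$.
\item[b)] The set $O_i\cup\bigcup_{j<i}F_j$ is interior to the triangle with vertices $h,o,g_i$. Let $R_i$ be the constant given by Lemma \ref{lem:triangle}.
\item[c)] The half-plane $\{\eta>\theta(t_i-1-\xi)\}$ contains $E_i$ and $g_i$. It misses $h$, the walls in $O_i$, and the quadrant $\{\xi\le t_i-1,\ \eta\le0\}$. Inside it take a disc $B_i$, tangent to its boundary at $(t_i-1,0)$, so large that it contains $E_i\cup\{g_i\}$ and its center $x_i$ has height greater than $2R_i+1$.
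\item[d)] Take $s_i>20t_i$ with $B_i\subset\{\xi<s_i\}$ and put $o_i=(s_i,-1)$. The set $F_i$ is interior to the triangle with vertices $h,o,o_i$. Let $R_i'$ be the constant given by Lemma \ref{lem:triangle}.
\end{itemize}
None of these choices depends on the parameter of the model. We now fix that parameter so that iii) holds for the model with $R=\max_iR_i$.

Let $z_i=(s_i,-\delta)$, $G=\{z_1,\dots,z_{N-1}\}$ and $E=\bigcup E_i$. The new set $Z$ consists of the following groups, listed in increasing order of rank:
\[
Z_1,\ \{x_1,g_1\},\ Z_2,\ \{x_2,g_2\},\ \dots,\ Z_N,\ \{x_N,g_N\},\ \{h\},\ G .
\]
Each $Z_i$ keeps its masses and its internal order, and each other group has a single rank. The points $g_i,h,z_i$ have mass $1$, and $v(x_i)=2^i\kappa$. We take $\kappa>0$ so small that $\sum_iv(x_i)<1$, and that each of the finitely many valid inequalities \eqref{eq:balanced} in the model remains valid when $\sum_iv(x_i)$ is added to its left side. The walls are those of the copies together with $o,o_1,\dots,o_N$. The family $\mathcal B$ consists of the discs of the copies together with $B_1,\dots,B_N$.

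At the end we divide all masses by $N$. Then i) holds and $v(\{\eta\ge0\}\setminus E)\le3/N\le\varepsilon$. The discs of the copies contain no new point or wall. By c) and d), $B_i$ is free and $\Top(B_i)=\{x_i,g_i\}$. This gives ii). We check iii) before dividing the masses. Let $D$ be a free disc of radius at most $R$.

\emph{Case 1: $D$ contains $h$ or meets $G$.} Let $m=\#(D\cap G)$, so that $v(\Top(D))=\max(m,1)$. Call an index $i$ active if $D$ meets $E_i\cup G_i\cup\{g_i\}$. We claim that $z_i\in D$ whenever $i<j$ are both active.

Take points $a,b\in D$ in the two corresponding sets. They lie in the strip $-1/2\le\eta\le0$. The segment $[a,b]$ crosses the segment from $(s_i,0)$ to $o_i$ at a point $c$, and $|c-a|,|c-b|\ge2$. By \eqref{eq:power}, $P(c)<-4$. Since $P(o_i)\ge0$, applying \eqref{eq:power} to the vertical segment gives $P(s_i,0)<-3$. Hence $P(z_i)<-3+2R\delta+\delta^2<0$ for small $\delta$, as claimed.

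So at most $m+1$ indices are active. If $D$ meets some $Z_i$, its radius exceeds $1/2$ and \eqref{eq:large} applies to that copy. Each active set $E_i\cup G_i\cup\{g_i\}$ has mass at most $3$. The sets $(Z_i\setminus E_i)\cap\{\eta\ge0\}$, the points $x_i$ and the point $h$ have total mass less than $3$. Therefore
\[
v(D)<3(m+1)+3+m\le10\max(m,1).
\]

\emph{Case 2: $D$ misses $h$ and $G$.} Then $D$ meets at most one of the sets $F_i$. Indeed, if it met $F_i$ and $F_j$ with $i<j$, its radius would exceed $R_i'$ by a), and it would contain $h$ or a wall by d).

If $D\cap Z$ consists only of points $x_i$, then $D$ is balanced because their masses are geometric. Otherwise $D$ meets $Z_j\cup\{g_j\}$ for exactly one $j$. It contains no $x_i$ with $i>j$, since then its radius would exceed $R_i$ by c), and it would contain $g_i$ by b).

If $g_j\in D$, then $v(\Top(D))\ge1$, while $v(D)<5$ by \eqref{eq:large}. If $g_j\notin D$, then $D$ has radius at most $R_j$ by b), and so $x_j\notin D$. In this case $D$ is balanced for the $j$th copy. Its only other points are some $x_i$ with $i<j$, which have lower rank. By the choice of $\kappa$, the disc $D$ is balanced.
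\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Take a cluster of order $k$. Add three more walls, no longer restricted to the lower half-plane, at the vertices of a large triangle that surrounds the cluster and its discs for all $\delta\le1$. By Lemma \ref{lem:triangle}, the free discs that meet $Z$ have radii bounded independently of $\delta$. So we can fix $\delta$ for which every free disc is balanced.

Now add the walls to $Z$ one at a time. Give each a rank higher than all previous ranks and a mass equal to the sum of all previous masses. Then \emph{every} disc is balanced, and the discs of $\mathcal B$ have gained no points.

For $\Lambda>1$ define a measure $\mu_k$ on $Z$ and a weight by
\[
\mu_k(\{a\})=\Lambda^{\rk(a)/p}v(a)^{1/q},\qquad w(a)\,\mu_k(\{a\})=\Lambda^{\rk(a)} .
\]
Then $\sigma(a)\mu_k(\{a\})=v(a)$. If a disc $D$ meets $Z$ and $Y=\Top(D)$, then
\[
\lim_{\Lambda\to\infty}\frac{w(D)\sigma(D)^{p-1}}{\mu_k(D)^p}=\frac{\#Y\cdot v(D)^{p-1}}{\big(\sum_{a\in Y}v(a)^{1/q}\big)^p}\le2\Big(\frac{v(D)}{v(Y)}\Big)^{p-1}\le2\cdot10^{p-1}.
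\]
The first inequality holds because $Y$ has two points or consists of points of equal mass. The function $f=\sigma\chi_E$ has norm one in $L^p(w)$. For $B\in\mathcal B$, averaging over $B$ gives
\[
\liminf_{\Lambda\to\infty}M_{\mu_k}f(x_B)^p\,w(\{x_B\})\ge\frac{v(E\cap B)^p}{\big(v(x_B)^{1/q}+v(g_B)^{1/q}\big)^p}\ge2^{-p}v(g_B).
\]
There are only finitely many sets $D\cap Z$. So for large $\Lambda$ we have
\[
[w]_{A_p(\mu_k)}\le3\cdot10^{p-1},\qquad\|M_{\mu_k}f\|_{L^p(w)}^p\ge2^{-p-1}k .
\]

Finally, translate these examples, together with their families $\mathcal B$, into disjoint discs that tend to infinity. Multiplying $\mu_k$ by a constant changes neither the $A_p$ constant nor the lower bound for the operator norm. Do this successively, so that each atom of the $k$th example has larger $w$-measure and larger $\sigma$-measure than all the earlier examples together. Let $\mu=\sum_k\mu_k$, and put $w=1$ off the atoms.

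A disc meets finitely many examples. The last of them carries at least half of its $w$-measure and half of its $\sigma$-measure. Hence $[w]_{A_p(\mu)}\le3\cdot2^p\,10^{p-1}$. The averages over the discs of the families $\mathcal B$ are unchanged, so $M_\mu$ is unbounded on $L^p(w)$.
\end{proof}

\section{Appendix}\label{sec:appendix}

We show here that $A_p$ weights over discs do not self-improve uniformly.

\begin{proof}[Proof of Proposition \ref{prop:noRH}]
Let $N\ge3$ be odd and let $y_1,\dots,y_N$ be the $N$th roots of unity. Choose a finite set $Z$, consisting of the origin and of points outside the closed unit disc, with the following properties:
\begin{itemize}
\item[a)] each chord $[y_i,y_j]$, $i\ne j$, crosses a segment $[0,z]$, $z\in Z$, at a point $c$ with $|c||z|<1$;
\item[b)] three points of $Z$ span a triangle whose interior contains $\overline{B(0,3)}$;
\item[c)] no four points of $Z$ lie on a circle or a line.
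\end{itemize}
For a), take an interior point $c$ of the chord and a point $z$ on the ray through $c$ with $1<|z|<1/|c|$. Conditions a) and b) are open, so a small perturbation gives c).

Consider the discs of radius $\varrho$ around these points. Call them \emph{heavy} if the center is in $Z$ and \emph{light} if it is some $y_i$. For small $\varrho$ their mutual distances exceed $2\varrho$, and by c) no circle meets four heavy discs.

Moreover, for small $\varrho$, every disc $D$ that meets two light discs contains a heavy one. To see this, let $R$ be given by Lemma \ref{lem:triangle} and b). If the radius of $D$ exceeds $R+1$, apply that lemma to the concentric disc whose radius is smaller by one. Otherwise use $|c-y_i||c-y_j|=1-|c|^2$ and \eqref{eq:power} to get
\[
\min\{P(0),P(z)\}\le\max\{P(y_i),P(y_j)\}-(1-|c||z|).
\]
The maximum is at most $(2R+3)\varrho$. So for small $\varrho$ the disc $D$ contains the heavy disc at $0$ or at $z$.

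Let $a=1$ on the heavy discs and $a=1/N$ on the light ones. On each of these discs $O$ define
\[
u(y)=\frac a\varrho\dist(y,\partial O),\qquad d\mu=a^{3/2}\varrho^{-2}\,dy,\qquad w=u^{(p-1)/2},
\]
so that $\sigma=u^{-1/2}$. Elsewhere put $\mu=0$ and $w=1$.

Let a disc $D$ meet $O$, and put $t=\sup_{D\cap O}u$. The function $u$ is positive and concave on the convex set $D\cap O$. Hence $\{u\le\tau t\}$ occupies at most a fraction $2\tau$ of that set. It follows that the averages of $\sigma$ and $w$ over $D\cap O$ are comparable to $t^{-1/2}$ and $t^{(p-1)/2}$. This proves the $A_p$ bound for discs of radius less than $\varrho$. For larger discs, comparison with a half-plane and with a disc of radius $\varrho$ gives
\begin{equation}\label{eq:pieces}
\mu(D\cap O)\sim t^{3/2},\qquad\sigma(D\cap O)\sim t,\qquad w(D\cap O)\sim t^{(p+2)/2}.
\end{equation}

If $D$ contains no heavy disc, it meets at most four discs $O$. The one with the largest $t$ dominates all three measures, and \eqref{eq:pieces} gives the $A_p$ bound. If $D$ contains $m\ge1$ heavy discs, it meets at most three more, and the light discs have total $\sigma$-measure and $w$-measure at most $C$. So $\mu(D)\sim\sigma(D)\sim w(D)\sim m$. Thus $[w]_{A_p(\mu)}\le C$, independently of $N$.

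On the other hand, $D_0=B(0,1+\varrho)$ contains all the light discs and the heavy disc at the origin, and for small $\varrho$ it meets no other. Therefore $\mu(D_0)\sim\sigma(D_0)\sim w(D_0)\sim1$. The light discs have total $\sigma$-measure comparable to $1$, and $\sigma\ge N^{1/2}$ on them. Hence, for every $\varepsilon>0$,
\[
\int_{D_0}\sigma^{1+\varepsilon}\,d\mu\ge C^{-1}N^{\varepsilon/2}.
\]
Taking $1+\varepsilon=(p-1)/(r-1)$ and letting $N\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{MMNO}

\bibitem[Bu]{Bu} S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem[COV]{COV} C.~Cascante, J.~M. Ortega and I.~E. Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. \textbf{53} (2004), 845--882.

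\bibitem[ChF]{ChF} M.~Christ and R.~Fefferman, \emph{A note on weighted norm inequalities for the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{87} (1983), 447--448.

\bibitem[CoF]{CoF} R.~R. Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem[In]{In} A.~Infante, \emph{A remark on the maximal operator for radial measures}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2899--2902.

\bibitem[Ja]{Ja} B.~Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. \textbf{108} (1986), 361--414.

\bibitem[Le]{Le} A.~K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2829--2833.

\bibitem[LPR]{LPR} T.~Luque, C.~P\'erez and E.~Rela, \emph{Reverse H\"older property for strong weights and general measures}, J. Geom. Anal. \textbf{27} (2017), 162--182.

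\bibitem[MMNO]{MMNO} J.~Mateu, P.~Mattila, A.~Nicolau and J.~Orobitg, \emph{BMO for nondoubling measures}, Duke Math. J. \textbf{102} (2000), 533--565.

\bibitem[Mo]{Mo} A.~P. Morse, \emph{Perfect blankets}, Trans. Amer. Math. Soc. \textbf{61} (1947), 418--442.

\bibitem[Mu]{Mu} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem[OP]{OP} J.~Orobitg and C.~P\'erez, \emph{$A_p$ weights for nondoubling measures in $\R^n$ and applications}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2013--2033.

\bibitem[Sa]{Sa} E.~T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\end{thebibliography}

\end{document}
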